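# A short proof of Favorov's theorem on amoebas of holomorphic almost periodic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov described the arithmetic of the mean motions of a holomorphic almost periodic function on the components of the complement of its amoeba. We give a short proof of his theorem in full. The main estimate follows from the argument principle, applied at a point where one continuous function attains its maximum on a compact set. A separate example shows that in several variables the constant in the theorem must depend on the pair of components.

## 1. Introduction

Let $\Omega\subset\mathbb R^p$ be a domain and $T_\Omega=\mathbb R^p+i\Omega$. The class $AP(T_\Omega)$ consists of the holomorphic functions whose real translates form a relatively compact family for uniform convergence on the tubes $T_D$, $D\Subset\Omega$.

Fix a nonconstant $f\in AP(T_\Omega)$. For $\lambda\in\mathbb R^p$, the mean value of $f(z)e^{-i\langle z,\lambda\rangle}$ over $x=\operatorname{Re}z$ exists and does not depend on $y=\operatorname{Im}z$. The countably many $\lambda$ for which it is nonzero form the *spectrum* of $f$. Let $G$ be the additive group they generate. A *basis* of a group is a generating set that is linearly independent over $\mathbb Z$.

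The *amoeba* $A_f$ is the closure in $\Omega$ of $\{\operatorname{Im}z:f(z)=0\}$. For disjoint open sets $D_0,D_1$ put
$$\Sigma(D_0,D_1)=\{(b-a)/\|b-a\|:\ a\in D_0,\ b\in D_1\}.$$
This is an open subset of the unit sphere. Let $\sigma$ be surface measure on the sphere (counting measure if $p=1$).

**Theorem (Favorov [2]).**

**(i)** *For every component $D_0$ of $\Omega\setminus A_f$ there are $g\in AP(T_{D_0})$ and $c(D_0)\in G$ such that*
$$f(z)=\exp\big(g(z)+i\langle z,c(D_0)\rangle\big)\quad\text{on }T_{D_0}.$$

**(ii)** *For every convex domain $D\Subset\Omega$ there are $\lambda^1,\dots,\lambda^k\in G$, linearly independent over $\mathbb Z$, such that for any two components $D_0\ne D_1$ of $D\setminus A_f$,*
$$c(D_1)-c(D_0)=\sum_{j=1}^k r_j\lambda^j,\qquad r\in\mathbb Q^k,\qquad \|r\|\le K\|c(D_1)-c(D_0)\|.$$
*The constant $K$ depends only on $f$, $D$ and $\sigma(\Sigma(D_0,D_1))$. For fixed $D_0$, one $K$ serves for all $D_1$.*

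**(iii)** *If $G$ has a basis, the $\lambda^j$ can be taken from it. Then $r\in\mathbb Z^k$, and $D\setminus A_f$ has finitely many components.*

The vector $c(D_0)$ is the *mean motion*. It is unique because $g$ is bounded in $x$. In (ii), a component of $D\setminus A_f$ inherits the mean motion of the component of $\Omega\setminus A_f$ containing it.

### Earlier work

The case $p=1$, with one $K$ for all pairs and with a converse, is due to Jessen and Tornehave [4]. In several variables, Ronkin obtained the factorization in (i) [6], and the finiteness in (iii) for restrictions of holomorphic periodic functions [7]. Silipo [8] improved the bound on the number of components for finite exponential sums. To my knowledge, Favorov's is the only previous proof of the whole theorem.

That proof first treats special subdomains. For each pair of components it chooses a new approximating polynomial, passes to a finite cover of a torus, and approximates a ray by lattice points. Two arguments by contradiction then carry the rank bound and the estimate over to a general $D$. Finiteness is deduced from Ronkin's theory of the Jessen function.

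### What is new

We replace all these steps by Proposition 3, which is proved on all of $D$ at once by an extremal argument. Parts (ii) and (iii) follow by applying it to coordinate functionals. No localization, covering torus, lattice approximation or Jessen function is needed. From [2] we keep the idea of following the argument of $f$ around rectangles.

Section 2 proves the standard preliminaries and (i). Sections 3 and 4 contain the new proof. Section 5, which the proof does not use, shows that for $p=2$ no single $K$ need work for all pairs.

Besides elementary complex analysis, we use three classical facts, all of which [2] also uses.

- **Bochner–Fejér.** The function $f$ is a limit, uniformly on each $T_D$ with $D\Subset\Omega$, of finite sums $\sum\kappa_\lambda e^{i\langle z,\lambda\rangle}$ with $\lambda\in G$.
- **Kronecker.** If the reals $\theta_1,\dots,\theta_q$ are linearly independent over $\mathbb Z$, then for every $t_0$ the points $(e^{it\theta_1},\dots,e^{it\theta_q})$, $t>t_0$, are dense in the torus $\mathbb T^q$.
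- Every finitely generated subgroup of $\mathbb R^p$ has a basis.

## 2. Preliminaries and part (i)

Let $X$ be the group of homomorphisms $\chi:G\to\mathbb T$. It is compact and metrizable under pointwise convergence. Each homomorphism $\psi:G\to\mathbb R$ gives an element $e^{i\psi}\in X$. For $x\in\mathbb R^p$ write $e_x=e^{i\langle x,\cdot\rangle}$.

Call a unit vector *generic* if it is orthogonal to no nonzero element of $G$. Since $G$ is countable, almost every unit vector is generic. Kronecker's theorem, applied to bases of the finitely generated subgroups of $G$, shows that
$$\{e_{t\nu}:t>t_0\}\text{ is dense in }X\text{ for every generic }\nu\text{ and every }t_0.\tag{1}$$

By a *polynomial* we mean a finite sum $P(\chi,y)=\sum\kappa_\lambda\chi(\lambda)e^{-\langle y,\lambda\rangle}$ with frequencies $\lambda\in G$. The Bochner–Fejér sums have the form $P(e_x,y)$. By (1), these polynomials converge uniformly on compact subsets of $X\times\Omega$. Their limit $F$ is continuous, and
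$$f(x+iy)=F(e_x,y).$$
For $\chi\in X$, $a\in\Omega$ and a unit vector $\nu$, the *slice*
$$h(u+iv)=F(\chi e_{u\nu},\,a+v\nu)\tag{2}$$
is a limit of exponential sums in $u+iv$. It is therefore holomorphic in the largest strip about the real axis on which it is defined.

The extension $F$ and the next lemma are known; see [3, §2] and [1, §4].

**Lemma 1.** *A slice with generic $\nu$ is not identically zero. Moreover,*
$$A_f=\{y\in\Omega: F(\chi,y)=0\text{ for some }\chi\in X\}.$$

*Proof.* If $h\equiv0$, then $F(\cdot,a)\equiv0$ by (1). So $f$ vanishes on $\mathbb R^p+ia$, hence everywhere, which is excluded.

The set on the right is closed in $\Omega$ because $X$ is compact, so it contains $A_f$. Conversely, let $F(\chi,a)=0$. Take a generic $\nu$ and points $x_n$ with $e_{x_n}\to\chi$. The functions $f(x_n+ia+w\nu)$ converge locally uniformly to the slice $h(w)$, and $h(0)=0$. By Hurwitz's theorem they have zeros $w_n\to0$. Hence $a\in A_f$. ∎

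The second lemma goes back to Bohr and van Kampen [5]. The argument is essentially the one used for (i) in [2].

**Lemma 2.** *Each $a\in\Omega\setminus A_f$ is the centre of a ball $B$ such that $F(\chi,y)=\chi(c)e^{H(\chi,y)}$ on $X\times B$, with $c\in G$ and $H$ continuous.*

*Proof.* Since $F(\cdot,a)$ has no zeros, there are a polynomial $P$ and a ball $B$ with $|F(\chi,y)-P(\chi,a)|<|P(\chi,a)|$ on $X\times B$. So $F(\chi,y)/P(\chi,a)$ has a continuous logarithm.

Let $\mu^1,\dots,\mu^q$ be a basis of the group generated by the frequencies of $P$. Then $P(\chi,a)=Q(\chi(\mu^1),\dots,\chi(\mu^q))$ for a Laurent polynomial $Q$. The points $(\chi(\mu^j))_j$ fill $\mathbb T^q$, by Kronecker's theorem and compactness, so $Q$ has no zeros on $\mathbb T^q$. If $m_j$ is its winding number in the $j$th variable, then $Q(w)\prod w_j^{-m_j}$ has a continuous logarithm on $\mathbb T^q$. Take $c=\sum m_j\mu^j$. ∎

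**Proof of (i).** Cover $D_0$ by such balls. The function $g_B(x+iy)=H(e_x,y)+\langle y,c\rangle$ is a continuous logarithm of $fe^{-i\langle z,c\rangle}$, so it is holomorphic. It belongs to $AP(T_B)$ because $X$ is compact.

Where two balls meet, $g_B-g_{B'}+i\langle z,c-c'\rangle$ is constant. Boundedness in $x$ gives $c=c'$, so $g_B-g_{B'}$ is constant. Thus $c$ is the same throughout $D_0$, and the functions $g_B$ minus their mean values glue to a function $g\in AP(T_{D_0})$. Finally, $fe^{-g-i\langle z,c\rangle}$ is a nonzero constant, which we absorb into $g$. ∎

In particular, for each $a\in D_0$ there is a continuous function $H_a$ on $X$ with
$$F(\chi,a)=\chi(c(D_0))\,e^{H_a(\chi)}.\tag{3}$$

## 3. The main estimate

Fix a convex domain $D\Subset\Omega$.

**Proposition 3.** *For every compact set $S$ of generic unit vectors there are a finite set $\Lambda\subset G$ and constants $C,M$ with the following property. Let $D_0\ne D_1$ be components of $D\setminus A_f$, let $\nu\in S\cap\Sigma(D_0,D_1)$, and put $d=c(D_0)-c(D_1)$. Then*
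$$0<\langle\nu,d\rangle\le M,\tag{4}$$
*and for every homomorphism $\psi:G\to\mathbb R$,*
$$|\psi(d)|\le C\,\langle\nu,d\rangle\sum_{\lambda\in\Lambda}|\psi(\lambda)|.\tag{5}$$

*Proof.* **Step 1: the constants.** The quadruples $(\chi,\nu,a,l)$ with $\chi\in X$, $\nu\in S$, $l\ge0$ and $a,\,a+l\nu\in\overline D$ form a compact set. For each of them, Lemma 1 shows that the slice (2) has finitely many zeros in the rectangle $[0,2]\times[0,l]$, counted with multiplicity. By Hurwitz's theorem this number is a locally bounded function of the quadruple, so it is at most some constant $N$. Also,
$$\max_{1\le u\le2}\ \min_{0\le v\le l}|h(u+iv)|$$
is a positive continuous function of the quadruple, so it is at least some $\gamma>0$.

Take a polynomial within $\gamma/3$ of $F$ on $X\times\overline D$, and let $\Lambda$ be its set of frequencies. Then for some $\delta>0$,
$$\sum_{\lambda\in\Lambda}|\psi(\lambda)|\le\delta\quad\Longrightarrow\quad|F(\chi e^{i\psi},y)-F(\chi,y)|<\gamma\ \text{ on }X\times\overline D.\tag{6}$$
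Call $\psi$ *small* if it satisfies the hypothesis of (6).

**Step 2: the argument principle.** Now let $D_0,D_1,\nu$ be as in the statement. Choose $a\in D_0$ and $b=a+l\nu\in D_1$ with $l>0$. Put
$$U=\{\chi:F(\chi,\cdot)\text{ has no zero on }[a,b]\},\qquad E=\{\chi:|F(\chi,\cdot)|\ge\gamma\text{ on }[a,b]\}.$$
The set $U$ is open and $E\subset U$ is compact. By the choice of $\gamma$,
$$\text{for every }\chi\in X\text{ there is }u\in[1,2]\text{ with }\chi e_{u\nu}\in E.\tag{7}$$

For $\chi\in U$, let $W(\chi)$ be the increment of $\arg F(\chi,\cdot)$ along the segment from $a$ to $b$. With $H_a,H_b$ as in (3), define a continuous function on $U$ by
$$R=W+\operatorname{Im}(H_a-H_b).$$

Let $\varphi:G\to\mathbb R$ be a homomorphism, and suppose that $\chi$ and $\chi e^{i\varphi}$ lie in $U$. Follow the argument of $F(\chi e^{is\varphi},a+v\nu)$ counterclockwise around the rectangle $0\le s\le1$, $0\le v\le l$. Use (3) on the horizontal sides and $W$ on the vertical sides. The total increment is
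$$\varphi(d)+R(\chi e^{i\varphi})-R(\chi).$$

We need two cases. First take $\varphi=\langle t\nu,\cdot\rangle$ with $t>0$. Let $n(\chi,t)$ be the number of zeros of the slice (2) in $[0,t]\times[0,l]$. The argument principle gives
$$t\langle\nu,d\rangle+R(\chi e_{t\nu})-R(\chi)=2\pi n(\chi,t)\qquad(\chi,\ \chi e_{t\nu}\in U).\tag{8}$$
Next let $\chi\in E$ and let $\varphi=\psi$ be small. By (6) there is no zero anywhere on the rectangle. Hence $\chi e^{i\psi}\in U$ and
$$\psi(d)+R(\chi e^{i\psi})-R(\chi)=0.\tag{9}$$

**Step 3: proof of (4).** The segment $[a,b]\subset D$ joins different components, so it meets $A_f$. By Lemma 1 there is a $\chi_0\notin U$. Applying (7) to $\chi_0e_{-2\nu}$, we can write $\chi_0=\chi e_{s\nu}$ with $\chi\in E$ and $0\le s\le1$. Thus $n(\chi,t)\ge1$ for all $t>1$. By (1), choose $t>1$ with $\chi e_{t\nu}$ so close to $\chi$ that it lies in $U$ and $R(\chi e_{t\nu})-R(\chi)<2\pi$. Then (8) gives $\langle\nu,d\rangle>0$.

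For the upper bound, let $\chi$ *minimize* $R$ on $E$, and take $u$ from (7). Then (8) gives
$$\langle\nu,d\rangle\le u\langle\nu,d\rangle\le2\pi n(\chi,u)\le2\pi N=:M.$$

**Step 4: proof of (5).** Let $\chi$ *maximize* $R$ on $E$, and let $\psi$ be small. By (7) there is $u\in[1,2]$ with $\chi'=\chi e^{i\psi}e_{u\nu}\in E$. Apply (8) at $\chi e^{i\psi}$ with $t=u$, and add (9):
$$0\le\psi(d)+u\langle\nu,d\rangle+R(\chi')-R(\chi)\le\psi(d)+2\langle\nu,d\rangle.$$
The same holds for $-\psi$, so $|\psi(d)|\le2\langle\nu,d\rangle$ for every small $\psi$. Rescaling $\psi$ gives (5) with $C=2/\delta$. (If $\psi$ vanishes on $\Lambda$, all its multiples are small, so $\psi(d)=0$.) ∎

## 4. Proof of (ii) and (iii)

Let $\lambda^1,\lambda^2,\dots$ be a maximal $\mathbb Z$-independent family in $G$, finite or infinite. If $G$ has a basis, take that basis. Each $\lambda\in G$ is uniquely a finite sum $\sum_j\psi_j(\lambda)\lambda^j$, and the coordinates $\psi_j:G\to\mathbb Q$ are homomorphisms. For components $D_0\ne D_1$ of $D\setminus A_f$, put $r_j=\psi_j(c(D_1)-c(D_0))$.

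Let $\beta>0$. By inner regularity, there is a compact set $S$ of generic unit vectors whose complement in the sphere has measure less than $\beta$. Take $\Lambda$, $C$ and $M=M_\beta$ from Proposition 3. Choose $k_\beta$ so that $\psi_j$ vanishes on $\Lambda$ for all $j>k_\beta$, and put
$$K_\beta=C\sum_{\lambda\in\Lambda}\sum_j|\psi_j(\lambda)|<\infty.$$
If $\sigma(\Sigma(D_0,D_1))\ge\beta$, then $\Sigma(D_0,D_1)$ meets $S$. So (4) and (5), with $\psi=\psi_j$, give
$$r_j=0\ \text{ for }j>k_\beta,\qquad\sum_j|r_j|\le K_\beta\min\big(\|c(D_1)-c(D_0)\|,\ M_\beta\big).\tag{10}$$
Taking $\beta=\sigma(\Sigma(D_0,D_1))>0$ gives the estimate in (ii), with the stated dependence of $K$.

Now fix $D_0$. It contains a ball, of radius $\rho$ say. Then every $\Sigma(D_0,D_1)$ contains a spherical cap of angular radius $\arcsin(\rho/\operatorname{diam}D)$. So one $\beta$, and hence one $K$, serves for all $D_1$. Put $k=k_\beta$ for this $\beta$. By (10), all the vectors $c(D_1)-c(D_0)$ lie in the rational span of $\lambda^1,\dots,\lambda^k$. Hence so does the difference of any two mean motions in $D$. This proves (ii).

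If the $\lambda^j$ form a basis, the $\psi_j$ take integer values, so $r\in\mathbb Z^k$. For fixed $D_0$, (10) gives $\|r\|\le K_\beta M_\beta$. Thus $c(D_1)$ takes finitely many values. By (4), distinct components have distinct mean motions, so there are finitely many components. This proves (iii) and completes the proof of the theorem. ∎

**Remark.** The proof works for any countable group $G\subset\mathbb R^p$ containing the spectrum. The choice $S=\{\nu\}$ gives the directional estimate in the closing remark of [2], with $\langle\nu,d\rangle$ in place of the larger quantity $\|d\|$.

## 5. A complement: the constant must depend on the pair

**Proposition 4.** *There is an $f\in AP(\mathbb C^2)$ such that, for the unit disc $D\subset\mathbb R^2$, no single $K$ works in (ii) for all pairs of components, however the $\lambda^j$ are chosen.*

*Proof.* Mean motions add under products. Also, if $y$ lies outside the amoeba of a function, then a sufficiently small uniform perturbation on a tube about $y$ keeps $y$ outside the amoeba and preserves the mean motion there. Indeed, the quotient of the two functions has a bounded logarithm.

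Choose $\alpha_n$, $\alpha'_n/\sqrt2$ and $\omega_n$ $(n\ge1)$, each equal to $2^{-n}$ divided by an odd positive integer, so that
$$|\alpha_n-\alpha_n'|+\omega_n=o(\alpha_n).$$
Put
$$f_0=\sin z_1\,\sin(\sqrt2z_1)\,\sin^2z_2,\qquad P_n=\cos(\alpha_nz_1)\cos(\alpha'_nz_1)\cos^2(\omega_nz_2).$$
For odd $m$, the zeros of $\cos(2^{-n}w/m)$ are odd multiples of $2^{n-1}\pi$. These are zeros of $\sin w$, and they are different for different $n$. Hence $f_0/(P_1\cdots P_n)$ is a finite exponential sum. Its amoeba, like that of $P_n$, lies in the coordinate axes.

For $\varepsilon_n>0$, put $\tau=\varepsilon_n\tan(\omega_nz_2)$ and
$$Q_n=\cos^2(\omega_nz_2)\,\big(\cos\alpha_nz_1+\tau\sin\alpha_nz_1\big)\big(\cos\alpha'_nz_1-\tau\sin\alpha'_nz_1\big).$$
This is an exponential sum that tends to $P_n$ as $\varepsilon_n\to0$. On $y=(0,s)$ with $s>0$, the value $\tau$ stays in a compact subset of the upper half-plane. In the identity
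$$2(\cos\theta+\tau\sin\theta)=(1-i\tau)e^{i\theta}+(1+i\tau)e^{-i\theta}\qquad(\theta\in\mathbb R)$$
the first term then dominates, and $\operatorname{Re}(1-i\tau)>0$. Taking $\theta=\alpha_nx_1$ and $\theta=-\alpha'_nx_1$ shows that $(0,s)\notin A_{Q_n}$, with mean motion $(\alpha_n-\alpha'_n,-2\omega_n)$. Since $Q_n$ is even, the mean motion at $(0,-s)$ is the opposite vector.

Define inductively
$$\tilde Q_n(z)=Q_n(z_1-i\eta_n,z_2-i\eta_n),\qquad f_n=\frac{f_{n-1}}{P_n}\,\tilde Q_n=\frac{f_0}{P_1\cdots P_n}\,\tilde Q_1\cdots\tilde Q_n,$$
with the parameters chosen as follows. Suppose that $0\notin A_{\tilde Q_j}$ for $j<n$. For every small $\eta_n>0$, the point $(\eta_n,\eta_n)$ lies in $D$ and outside the amoeba of $f_{n-1}/P_n$. Given $\eta_n$, every small $\varepsilon_n$ gives $0\notin A_{\tilde Q_n}$. For a small $s_n>0$, the points $y_n^\pm=(\eta_n,\eta_n\pm s_n)$ then lie in $D\setminus A_{f_n}$, and the mean motions of $f_n$ at them differ by
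$$d_n=(2\alpha_n-2\alpha'_n,\,-4\omega_n).$$

As $\eta_n,\varepsilon_n\to0$, the function $f_n$ tends to $f_{n-1}$ uniformly on every tube with bounded base. So we can take these parameters successively so small that $f_n$ converges to some $f\in AP(\mathbb C^2)$ with, for every $n$, $y_n^\pm\notin A_f$ and the same mean motions there as $f_n$.

Let $\psi:\mathbb R^2\to\mathbb R$ be $\mathbb Q$-linear with $\psi(1,0)=1$ and $\psi(\sqrt2,0)=\psi(0,1)=0$. A single $K$ in (ii) would give $|\psi(d_n)|=O(\|d_n\|)$. But $\psi(d_n)=2\alpha_n$, while $\|d_n\|=o(\alpha_n)$. ∎
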